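\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\begin{center}
{\LARGE Soft gluons beyond the leading power and the spin dependence of higher twists in $g_1$ at large Bjorken $x$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The higher twists extracted from the moments of $g_1^p$ depend strongly on the treatment of soft gluons. We show how to remove this dependence from the comparison of polarized and unpolarized higher twists. In the ratio of the $n$-th non-singlet Nachtmann moments of $g_1$ and $F_1$, the perturbative terms of order $n^0$ and $1/n$ cancel to all orders, and the $Q^2$ evolution has no double logarithms at any power of $1/n$. The first surviving term is of order $1/n^2$ and has been known to three loops. Its leading logarithms are summed here to all orders, with full color dependence. The sum is the expectation value of a function of an explicit positive operator, and becomes a simple power at large $N_c$. For $N_c=3$ it is enclosed by two elementary functions, which differ by less than $1\%$ for $n\le 9$ and $Q^2\ge 1~(GeV/c)^2$. With three or more flavors it never exceeds its one-loop value, even as the Landau singularity is approached. The same calculation gives the complete next-to-leading logarithmic function of the longitudinal structure function, of which only two Taylor coefficients were known.
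\end{abstract}

PACS numbers: 13.60.Hb, 12.38.Cy, 13.88.+e

Keywords: polarized structure functions; soft-gluon resummation; higher twists.

\section{Introduction}

At large Bjorken $x$ and moderate $Q^2$, deep-inelastic scattering ($DIS$) gives access to correlations among partons through the power corrections to the structure functions. These corrections are what remains of the data once the leading twist is subtracted, so they are only as reliable as the perturbative description of the latter. This is still a central difficulty of power correction analyses (see Ref.~\cite{Mel} for a recent review).

Simula, Osipenko, Ricco and Taiuti \cite{SORT} analyzed the Nachtmann moments of $g_1^p$ at next-to-leading order ($NLO$) and with soft-gluon resummation \cite{SGR} at next-to-leading logarithmic ($NLL$) accuracy; see also Ref.~\cite{Osi}. They found the higher twists to be relatively larger in $g_1^p$ than in $F_2^p$, and suggested that spin-dependent correlations are the more important ones. The perturbative input, however, matters a great deal. For $n=5,7,9$ their twist-4 strengths fall from $0.018,\,0.026,\,0.032$ at $NLO$ to $0.0080,\,0.0067,\,0.0080$ after resummation. Moreover, the resummation covers only the terms of order $n^0$, which do not depend on spin. The terms that distinguish $g_1$ from $F_2$ were kept at one loop.

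Perturbation theory has advanced considerably since then. The coefficient functions are known to three loops \cite{three}, the non-singlet splitting functions to four \cite{four}, and the resummation at order $n^0$ has reached $N^4LL$ accuracy \cite{N4LL}. At order $n^0$ it is common to $g_1$ and $F_1$ \cite{ARV}. The two coefficient functions agree also at order $1/n$ through three loops \cite{MVker}, and the powers of $1/n$ expected at all orders have been obtained from effective-theory power counting \cite{GMR}. Less is known about the logarithms that multiply these powers. Moch and Vogt \cite{MVker,MVFL} predicted the three highest double logarithms at each order from the three-loop results and a conjecture on the physical evolution kernels. Their predictions at order $1/n$ were confirmed in Ref.~\cite{Almasy}; for factorization at that order see Refs.~\cite{ASS,BSS}. These predictions do not determine the $NLL$ function of a power-suppressed term. For $F_L$ its second Taylor coefficient contains an unexplained non-planar piece, and the higher ones were left as an open problem \cite{MVFL}. We know of no all-order $NLL$ result for the difference between $F_1$ and $g_1$, which is suppressed by one more power.

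Here we obtain such a result and apply it to the question raised in Ref.~\cite{SORT}. At leading twist the ratio of the moments of $g_1$ and $F_1$ is a constant times $1-\Delta_n(Q^2)$. We find, at large $n$ and fixed $\lambda_n=\beta_0\,\alpha_s(Q^2)\ln n/4\pi$,
\begin{equation}
\Delta_n(Q^2)\simeq\frac{C_F\,\alpha_s(Q^2)}{2\pi n^2}\,\Phi_2(\lambda_n),\qquad
0<\Phi_2(\lambda)\le(1-\lambda)^{3C_A/\beta_0-1},
\label{eq:intro}
\end{equation}
with $\Phi_2$ given to all orders by Eq.~(\ref{eq:Phi}). The upper bound is attained at large $N_c$, and it is at most one for $N_f\ge3$. The improvement concerns the perturbative basis of the twist analysis; no new fit to data is made.

Section 2 defines the ratio and states our premises. In Section 3 the all-order problem is reduced to a single quark-gluon amplitude, whose evolution kernel is calculated in Section 4. Section 5 contains the resummed result, its checks and its consequences for higher twists. Section 6 concludes.

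\section{The ratio of Nachtmann moments and its leading twist}

Let $M_n^{(1)}$ be the polarized Nachtmann moment used in Ref.~\cite{SORT}, and let $M_n^{(F)}$ be one half of the difference between the Nachtmann moments of $F_2$ and $F_L$ \cite{Nacht}. Both are free of target-mass corrections. For a massless target they reduce to $\int_0^1dx\,x^{n-1}g_1$ and $\int_0^1dx\,x^{n-1}F_1$. We take the same $n$ in both and write
\begin{equation}
M_n^{(1)}=\delta\mu_n\,(1+\delta h_n),\qquad M_n^{(F)}=\mu_n\,(1+h_n),
\end{equation}
where $\delta\mu_n$ and $\mu_n$ are the leading twists, and $\delta h_n$ and $h_n$ the relative dynamical higher twists.

We work in the non-singlet sector, keeping the diagrams in which both currents act on the quark line of the target. For three flavors this is exact in the proton-neutron difference. For the proton it is the approximation adopted in Ref.~\cite{SORT} for $n\ge3$. Since the one-loop anomalous dimensions of $\delta\mu_n$ and $\mu_n$ coincide, their ratio has a limit $R_n^\infty$ as $Q^2\to\infty$, and
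\begin{equation}
R_n(Q^2)\equiv\frac{M_n^{(1)}}{M_n^{(F)}}=R_n^\infty\,[1-\Delta_n(Q^2)]\,\frac{1+\delta h_n(Q^2)}{1+h_n(Q^2)} .
\label{eq:R}
\end{equation}
The function $\Delta_n$ is independent of the target and of the factorization scheme. We use the notation
\begin{equation}
a_s=\frac{\alpha_s(Q^2)}{4\pi},\quad L=\ln n,\quad \beta_0=\frac{11}{3}C_A-\frac23N_f,\quad C_-=C_A-2C_F=\frac1{N_c},
\end{equation}
so that $\lambda_n=\beta_0a_sL$. Estimates such as $O(n^{-2})$ hold order by order in $a_s$, up to powers of $L$.

At one loop the coefficient functions $C$ of $F_1$ and $\delta C$ of $g_1$ differ by $2C_Fa_s(1-x)$, and that of $F_L$ is $C^L=4C_Fa_sx$ (see, e.g., Ref.~\cite{MVker}). The two-loop anomalous dimensions differ by $O(n^{-6})$ \cite{CFP}. Hence
\begin{equation}
\Delta_n=2C_Fa_s\left[\frac1{n(n+1)}+O(n^{-6})\right]+O(a_s^2).
\label{eq:NLO}
\end{equation}

Like other all-order results in perturbative $QCD$, ours rests on general properties of the theory that are used without proof:
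\begin{itemize}
\item[i)] the twist-2 moments factorize, and the infrared poles and collinear limits of on-shell amplitudes are universal \cite{IR};
\item[ii)] the expansion around $x=1$ is given by the hard and jet regions \cite{BS,Almasy,refact}, and the operators describing the jet renormalize among themselves \cite{BGSW};
\item[iii)] the quark-to-antiquark splitting function obeys the four-dimensional helicity selection rules.
\end{itemize}
The last property is used once, in Section 3.3. It is not needed at large $N_c$, nor for $F_L$.

\section{Reduction to a quark-gluon amplitude}

\subsection{Cancellation of the first two powers}

Consider a massless quark of momentum $p$ in $d=4-2\epsilon$ dimensions. Let $\eta=q+xp$ be the second light-like vector in the plane of $p$ and $q$. The final state has squared mass $s=Q^2(1-x)/x$ and no transverse momentum. For $s\ll Q^2$ each loop or phase-space integration is either hard, giving $(Q^2)^{-\epsilon}$, or collinear to the outgoing jet, giving $s^{-\epsilon}$. The other regions are scaleless.

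The amplitude is then a sum of hard coefficients times matrix elements of jet operators. These are built from gauge-invariant collinear quark fields $\chi$, transverse gluon fields ${\cal A}$ (which include a factor $g$) and transverse derivatives $\partial$ \cite{BGSW}. Each costs a factor $\sqrt{s}/Q$, and we call their total number $t$ the order of the operator. Operators of orders $t$ and $t'$ on the two sides of the cut contribute to the moments as $n^{1-(t+t')/2}$.

For transverse photon indices $i,j$, rotational invariance allows two Dirac structures between the spinors of the target:
\begin{equation}
W_n^{ji}=\delta T_n\,\Gamma^j\Gamma^i+(T_n-\delta T_n)\,\delta^{ij},\qquad \{\Gamma^i,\Gamma^j\}=2\delta^{ij}.
\label{eq:W}
\end{equation}
Here $\Gamma^i$ are the transverse Dirac matrices. The symmetric part $T_n$ and the antisymmetric part $\delta T_n$ are the bare moments of $F_1$ and $g_1$, both equal to one at Born level.

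A massless quark line carries an odd number of Dirac matrices. Between $\bar\chi$ and the target spinor the longitudinal ones can only be removed in pairs, so a hard vertex contains an odd number of $\Gamma$'s. This has two consequences.

First, no operator with $t=2$ contributes. The vertex of $\chi{\cal A}$ has two transverse indices and cannot be odd in $\Gamma$, while $\partial\chi$ is proportional to the total transverse momentum.

Second, the vertex with $t=1$ is proportional to $\Gamma^i$. Whatever operator stands on the other side of the cut, the rest of the quark line is a matrix with the single index $j$, hence proportional to $\Gamma^j$. Such terms contribute only to the first structure in Eq.~(\ref{eq:W}), and the same holds for $t'=1$.

The second structure therefore needs $t,t'\ge3$, and $\delta T_n/T_n=1+O(n^{-2})$. The collinear poles form a $Q$-independent factor, so
\begin{equation}
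\frac{d\ln(1-\Delta_n)}{d\ln Q^2}=\lim_{\epsilon\to0}\frac{d\ln(\delta T_n/T_n)}{d\ln Q^2}.
\label{eq:phys}
\end{equation}
Thus $\Delta_n=O(n^{-2})$ to all orders, as expected from Refs.~\cite{MVker,GMR}.

\subsection{The highest logarithm}

A term with $\ell$ jet integrations depends on $n$ as $n^{\ell\epsilon}$ times a series in $1/n$. The term with $\ell=0$ is proportional to $\delta(1-x)$ and does not depend on $n$. This structure is preserved by products, ratios, logarithms and coupling renormalization. For $j\ge1$ the coefficient of $a_s^k/n^j$ in any such quantity therefore has the form
\begin{equation}
f(L,\epsilon)=\sum_{\ell=1}^k r_\ell(\epsilon)\,e^{\ell\epsilon L},
\end{equation}
where the $r_\ell$ may have poles. It satisfies
\begin{equation}
\prod_{\ell=1}^k(\partial_L-\ell\epsilon)\,f=0,\qquad
\prod_{\ell=2}^k(\partial_L-\ell\epsilon)\,f=(k-1)!\,(-\epsilon)^{k-1}r_1(\epsilon)\,e^{\epsilon L}.
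\end{equation}
If $f$ is finite at $\epsilon=0$, the limit of these two identities gives
\begin{equation}
f(L,0)=L^{k-1}\lim_{\epsilon\to0}\left[(-\epsilon)^{k-1}r_1(\epsilon)\right]+\mbox{lower powers of }L .
\label{eq:lemma}
\end{equation}
This is a compact form of the consistency relations of Refs.~\cite{Almasy,refact}.

Applied to Eq.~(\ref{eq:phys}), it shows that the evolution of the ratio has no double logarithms at any power of $1/n$. Applied to $d\ln T_n/d\ln Q^2$, it gives the single-logarithmic behavior conjectured in Ref.~\cite{MVker}. It also provides a rule of calculation: the highest logarithms of a finite quantity follow from the highest poles of its $\ell=1$ part through the replacement $1/\epsilon\to-L$.

\subsection{Helicity selection and the term with one jet integration}

Let the target quark move along $+z$ with $J_z=+1/2$, and let the photon have $J_z=m-1$. The values $m=0,1,2$ correspond to the cross sections $\sigma_{1/2}$, $\sigma_L$ and $\sigma_{3/2}$, and $T_n-\delta T_n$ is proportional to the last one. The jet moves along $-z$ and has $J_z=m-1/2$. By chirality conservation $\chi$ supplies $-1/2$. Each ${\cal A}$ or $\partial$ adds at most one unit, and a quark-antiquark pair adds none (cf. Ref.~\cite{Feige}). The leading operators are thus $\chi$ for $m=0$, $\chi{\cal A}$ for $m=1$, and $\chi\,\partial{\cal A}$ and $\chi{\cal A}{\cal A}$ for $m=2$. The helicity of each ${\cal A}$ is opposite to that of the quark.

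It is now convenient to continue $\delta T_n$ to $d$ dimensions in another way. By chirality conservation the non-singlet $g_1$ has the same coefficient function and evolution as the odd moments of $F_3$. We define $\delta T_n$ as the latter, on an unpolarized quark and with the axial current of Ref.~\cite{Larin}. Equation (\ref{eq:phys}) is unchanged, and the collinear limits of $T_n$ and $\delta T_n$ now involve the same $d$-dimensional splitting amplitudes. In terms of the quark-to-quark and quark-to-antiquark collinear factors,
\begin{equation}
T_n=C_n\,(Z_{qq}+Z_{\bar qq}),\qquad \delta T_n=\delta C_n\,(Z_{qq}-Z_{\bar qq}).
\end{equation}

The factor $Z_{\bar qq}$ vanishes at large $N_c$. To bound it in general, probe a $u$ quark with the $m=2$ component of the current $\bar u\gamma^\mu d$. The non-singlet cross section is $C'Z_{qq}+C''Z_{\bar qq}$ with finite $C'$ and $C''$. Here $C''=1+O(a_s)$, because the antiquark of the same chiral field absorbs this component at Born level. The jet operator must create $uu\bar d$, whose three fields have $J_z=-1/2$ in total. Reaching $J_z=3/2$ requires $t\ge5$, so the cross section is $O(n^{-4})$. Separating poles from finite parts order by order gives $Z_{\bar qq}=O(n^{-4})$, consistent with the two-loop behavior quoted above.

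At order $1/n^2$ the quantity $\ln(\delta T_n/T_n)$ is therefore finite and equal to $-\Delta_n$, and Eq.~(\ref{eq:lemma}) applies to it. Its $\ell=1$ part is
\begin{equation}
\frac{\delta T_n^{[\ell=1]}}{\delta T^{[\ell=0]}}-\frac{T_n^{[\ell=1]}}{T^{[\ell=0]}} .
\label{eq:l1}
\end{equation}
The denominators are products of on-shell quark form factors. The numerators describe $\gamma^*q\to qg$ with all loops hard. They are integrals over the light-cone fraction $y$ of the gluon in the jet, the quark carrying $z=1-y$.

The $y$ integral in Eq.~(\ref{eq:l1}) produces no pole. At $y\to0$ the gluon is collinear to $p$. The non-integrable part is then the universal splitting factor times the form factors, and it cancels in the difference. At $z\to0$ a non-integrable part would require the photon to be absorbed by a gluon, which does not occur in the non-singlet diagrams.

The highest poles thus come from the hard loops. As shown next, each of them gives at most one pole, so the $O(\epsilon)$ parts of the spin algebra and of the phase space can be dropped. In four dimensions Eq.~(\ref{eq:l1}) selects $m=2$. With the normalization fixed by Eq.~(\ref{eq:NLO}), its highest poles are those of
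\begin{equation}
-\frac{2C_F\,a_0}{n^2}\,n^{\epsilon}\int_0^1dy\,|H_2(y)|^2 .
\label{eq:poles}
\end{equation}
Here $a_0$ is the bare coupling in units $Q=1$. The function $H_m(y)$ is the bare hard amplitude divided by the form factor, normalized so that $\int dy\,|H_m|^2=1$ at tree level.

The ratio of the bare moments of $F_L$ and $F_1$ is finite as it stands, and its $y$ integral converges because the longitudinal form factor vanishes. The highest poles of its $\ell=1$ part are those of $(4C_Fa_0/n)\,n^\epsilon\int dy\,|H_1|^2$.

\section{Evolution of the quark-gluon amplitude}

\subsection{Exponentiation of the highest poles}

Divide any amplitude for $\gamma^*q\to$ jet by the $m=0$ amplitude with the same final state. The ratio is finite, because infrared poles do not depend on the photon polarization. It is the convolution of a hard factor, which depends on the scale $Q^2$ only, with a jet factor, which depends on the scale $s$ only. The counterterm that makes each factor finite can therefore depend on neither scale. It is an ordinary minimal-subtraction factor, with one pole per loop, and its highest poles are generated by the one-loop anomalous dimension.

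For $m=2$ this anomalous dimension is a matrix, but $\chi{\cal A}{\cal A}$ does not mix into the two-field operator at one loop. Such mixing would require two of the three fields to merge into one parton. In the gauge $p\cdot A=0$ the merging vertex is linear in their relative transverse momentum, on which the operator does not depend, so the azimuthal integral vanishes.

The highest poles of $H_m$ are thus governed by an operator $K_m$ acting on functions of $y$ alone. Write $H_m=(1+a_sK_m/\epsilon+\dots)\,\psi_m$, where $\psi_m$ is the tree amplitude. With $da_s/d\ln\mu^2=-\epsilon a_s-\beta_0a_s^2$, the counterterm ${\cal Z}$ obeys $d\ln{\cal Z}/da_s=K_m/(\epsilon+\beta_0a_s)$. The highest poles are therefore
\begin{equation}
H_m=\left(1+\frac{\beta_0a_s}{\epsilon}\right)^{K_m/\beta_0}\psi_m,\qquad
a_0=a_s\left(1+\frac{\beta_0a_s}{\epsilon}\right)^{-1}.
\label{eq:RG}
\end{equation}

\subsection{The one-loop kernel}

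General one-loop anomalous dimensions of power-suppressed jet operators were calculated in Refs.~\cite{Hill,BGSW}, and $K_m$ should be a helicity projection of them. We obtain it independently by the unitarity method of Ref.~\cite{CHW}, in a form that displays its positivity.

Let $k$ and $g$ be the momenta of the final quark and gluon, with opposite helicities. The tree amplitudes are the standard ones \cite{MP}, proportional to $\langle kp\rangle^{2-m}\langle k\eta\rangle^m/(\langle kg\rangle\langle gp\rangle)$. In the jet rest frame $p$ and $\eta$ are back to back. Hence $(\langle kp\rangle,\langle gp\rangle)\propto(x_1,x_2)$ and $(\langle k\eta\rangle,\langle g\eta\rangle)\propto(-\bar x_2,\bar x_1)$, with $|x_1|^2=z$ and $|x_2|^2=y$. Up to factors that do not depend on the directions of $k$ and $g$, the amplitudes are
\begin{equation}
A_m=\frac{x_1^{2-m}\,\bar x_2^{\,m}}{x_2},\qquad\mbox{so that}\qquad
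\psi_1=\sqrt{2z},\quad\psi_2=\sqrt{2y}.
\label{eq:tree}
\end{equation}

The jet part of a one-loop amplitude is proportional to $(-s)^{-\epsilon}$, so it is fixed by the cut in $s$, which describes $qg\to qg$ rescattering. We denote the intermediate state by primes. For scattering angle $\theta$ and azimuth $\varphi$, set $c=\cos(\theta/2)$, $\sigma=\sin(\theta/2)$, $\tau=\sigma^2$ and $\omega=e^{i\varphi}$. Then
\begin{equation}
x_1'=c\,x_1-\sigma\omega\,x_2,\qquad x_2'=\sigma\omega^{-1}x_1+c\,x_2 .
\label{eq:rot}
\end{equation}
The two color-ordered rescattering amplitudes are $c^3/\sigma^2$ and $-c/\sigma^2$. In the triplet channel they carry the factors $2g^2C_F$ and $2g^2(C_F-C_A/2)$. Their sum is $g^2{\cal M}$, with
\begin{equation}
{\cal M}(\tau)=c^3\left[\frac{C_A}{\tau}+\frac{C_-}{1-\tau}\right].
\end{equation}

By unitarity, a tree amplitude $\psi$ acquires at one loop the term
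\[
-a_s\ln(-s)\int_0^1d\tau\int_0^{2\pi}\frac{d\varphi}{2\pi}\,{\cal M}\,\psi' .
\]
Its divergence at $\tau=0$ disappears when we divide by the one-loop factor of the $m=0$ amplitude. What remains is $a_s\ln(-s)\,K\psi$, where
\begin{equation}
K\psi=\int_0^1d\tau\int_0^{2\pi}\frac{d\varphi}{2\pi}\,{\cal M}(\tau)\left[\frac{A_0'}{A_0}\,\psi-\psi'\right].
\label{eq:K}
\end{equation}
The jet part of the ratio is thus $-(a_s/\epsilon)(-s)^{-\epsilon}K\psi$ up to finite terms. Since the ratio is finite, its hard part has the pole $a_sK\psi/\epsilon$. Hence $K_m$ is the restriction of $K$ to functions of the form $A_mf(y)$.

The action of $K$ on $A_m$ follows from one residue. Take $x_1=\sqrt z$ and $x_2=\sqrt y$. The numerator of $A_m'$ is a polynomial in $\omega$. The only pole of $A'_m/\omega$ is at $\omega=-\sigma\sqrt z/(c\sqrt y)$, which lies inside the unit circle when $\tau<y$. At the pole $x_1'=\sqrt z/c$ and $\bar x_2'=(y-\tau)/(c\sqrt y)$, so
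\begin{equation}
\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{A_m'}{A_m}=\frac{\Theta(y-\tau)}{c^3}\left(1-\frac\tau y\right)^m .
\end{equation}
Therefore $K_m\psi_m=V_m\psi_m$, with
\begin{equation}
V_m(y)=\int_0^yd\tau\left[\frac{C_A}{\tau}+\frac{C_-}{1-\tau}\right]\left[1-\left(1-\frac\tau y\right)^m\right].
\label{eq:V}
\end{equation}
Explicitly,
\begin{align}
V_1&=C_A+C_-\,\phi_1, & \phi_1&=-\frac{\ln(1-y)}{y}-1,\nonumber\\
V_2&=\frac32C_A+C_-\,\phi_2, & \phi_2&=\frac{1-2y}{y^2}\ln(1-y)+\frac1y-\frac32 .
\label{eq:phi}
\end{align}
Equation (\ref{eq:V}) shows that $\phi_m\ge0$. At large $N_c$ the term with $C_-$ drops out and the tree amplitude is an eigenfunction. A similar simplification is known for the twist-3 part of $g_2$ \cite{ABH}.

\subsection{Positivity}

Adding and subtracting $\psi A_m'/A_m$ in Eq.~(\ref{eq:K}) gives
\begin{equation}
[K_m(\psi_mf)](y)=V_m\psi_mf+\int_0^1dy'\,w_m(y,y')\,\psi_m(y')\,[f(y)-f(y')].
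\label{eq:Kf}
\end{equation}
To find $w_m$, multiply the rotation (\ref{eq:rot}) from the left by ${\rm diag}(e^{i\vartheta},e^{-i\vartheta})$ and average over $\vartheta$. This multiplies $A_m'$ by $e^{3i\vartheta}$, which we compensate by writing $\bar\alpha^3$ for $c^3$, where $\alpha=ce^{i\vartheta}$. The integration is now over the invariant measure of $SU(2)$. That measure is uniform in $y'$ and in the phases of $x_1'$ and $x_2'$, and $\alpha=x_1'\sqrt z+\bar x_2'\sqrt y$. With $u=\sqrt{zz'}$, $v=\sqrt{yy'}$ and $\xi$ the relative phase factor of $x_1'$ and $\bar x_2'$, we get
\begin{equation}
w_m=\oint_{|\xi|=1}\frac{d\xi}{2\pi i\,\xi}\;\xi^{2-m}\left(v+\frac u\xi\right)^3
\left[\frac{C_A}{1-|v+u\xi|^2}+\frac{C_-}{|v+u\xi|^2}\right],
\label{eq:w}
\end{equation}
which is symmetric in $y$ and $y'$.

For $y<y'$ the first term is evaluated with
\[
\frac1{1-|v+u\xi|^2}=\frac1{y'-y}\sum_{j=-\infty}^\infty r^{|j|}\xi^j,\qquad
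r=\sqrt{\frac{yz'}{y'z}},\qquad v+ur=\sqrt{\frac y{y'}} .
\]
The second term follows from the geometric series for $1/(v+u\xi)$. For $m=2$ the result is
\begin{equation}
w_2(y,y')=\frac{C_A}{|y-y'|}\left[\frac{\min(y,y')}{\max(y,y')}\right]^{3/2}
+C_-\,\Theta(y+y'-1)\,\frac{(y+y'-1)^2}{(yy')^{3/2}}\ \ge0 .
\label{eq:w2}
\end{equation}
For $m=1$ the coefficient of $C_A$ is $(v^3r+3v^2u+3vu^2r+u^3r^2)/|y-y'|$. That of $C_-$ is $v^2/u$ for $u>v$ and $u(2v^2-u^2)/v^2$ for $u<v$. Hence $w_1\ge0$ as well.

For real $f$, Eq.~(\ref{eq:Kf}) gives the quadratic form on $L^2(0,1)$
\begin{multline}
\langle\psi_mf|K_m|\psi_mf\rangle=\int dy\,V_m\psi_m^2f^2\\
+\frac12\int dy\,dy'\,w_m(y,y')\,\psi_m(y)\psi_m(y')\,[f(y)-f(y')]^2 .
\label{eq:form}
\end{multline}
The last term is non-negative. The form therefore defines self-adjoint operators with
\begin{equation}
K_1\ge C_A,\qquad K_2\ge\frac32C_A .
\label{eq:gap}
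\end{equation}

\section{Resummed ratio and higher twists}

\subsection{All-order result}

We insert Eq.~(\ref{eq:RG}) into Eq.~(\ref{eq:poles}) and replace $1/\epsilon$ by $-L$, as Eq.~(\ref{eq:lemma}) prescribes. This gives our main result:
\begin{equation}
\Delta_n=\frac{2C_Fa_s}{n^2}\left[\Phi_2(\lambda_n)+O(a_s^kL^{k-1})\right]+O(n^{-3}),
\label{eq:main}
\end{equation}
\begin{equation}
\Phi_m(\lambda)=\langle\psi_m|\,(1-\lambda)^{2K_m/\beta_0-1}\,|\psi_m\rangle .
\label{eq:Phi}
\end{equation}
In the same way,
\begin{equation}
\frac{C_n^L}{C_n}=\frac{4C_Fa_s}{n}\left[\Phi_1(\lambda_n)+O(a_s^kL^{k-1})\right]+O(n^{-2}).
\label{eq:FL}
\end{equation}
Multiplied by the usual $NLL$ exponential for $C_n$, these are the complete $NLL$ resummations of $C_n-\delta C_n$ and of $C_n^L$.

Denote expectation values in $\psi_m$ by $\langle\cdots\rangle$. The coefficient of $(a_sL)^k$ in $\Phi_m$ is
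\begin{equation}
\frac1{k!}\Big\langle\prod_{j=1}^k(j\beta_0-2K_m)\Big\rangle .
\end{equation}
Three-loop calculations determine it for $k\le2$, where only $\langle K_m\rangle=\langle V_m\rangle$ and $\langle K_m^2\rangle=\langle V_m^2\rangle$ enter. The coefficients with $k\ge3$ are predictions. The first of them involves $\langle K_m^3\rangle$, which is Eq.~(\ref{eq:form}) with $f=V_m$. At large $N_c$, for any $N_f/N_c$, the series sums to
\begin{equation}
\Phi_2=(1-\lambda)^{3N_c/\beta_0-1},\qquad\Phi_1=(1-\lambda)^{2N_c/\beta_0-1}.
\end{equation}

At finite $N_c$, Eqs.~(\ref{eq:tree}) and (\ref{eq:phi}) give
\begin{align}
\langle\phi_1\rangle&=2\zeta_2-3, & \langle\phi_1^2\rangle&=5-4\zeta_3,\nonumber\\
\langle\phi_2\rangle&=\frac92-2\zeta_2, & \langle\phi_2^2\rangle&=16\zeta_3-\frac{67}4 .
\label{eq:mom}
\end{align}
To check these values, set $l=-\ln(1-y)$. The integrals over $(0,1)$ of $l$, $l/y$, $l^2/y$, $l^2/y^2$, $l/y^2-1/y$ and $l^2/y^3-l/y^2$ are $1$, $\zeta_2$, $2\zeta_3$, $2\zeta_2$, $1$ and $\zeta_2+1/2$, respectively.

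Together with Eq.~(\ref{eq:gap}), these moments nearly fix $\Phi_2$. Put $X=K_2-3C_A/2\ge0$ and $\rho=\langle\phi_2\rangle^2/\langle\phi_2^2\rangle\simeq0.590$. For $\nu\ge0$,
\begin{equation}
e^{-\nu\langle X\rangle}\le\langle e^{-\nu X}\rangle\le1-\rho+\rho\,e^{-\nu\langle X\rangle/\rho}.
\end{equation}
The left side is Jensen's inequality for the spectral measure of $X$. The right side is Jensen's inequality for the convex function $(1-e^{-\nu X})/X$ and the same measure weighted by $X/\langle X\rangle$. Choosing $\nu=-(2/\beta_0)\ln(1-\lambda)$, we obtain for $0\le\lambda<1$
\begin{equation}
(1-\lambda)^{\kappa}\le\frac{\Phi_2(\lambda)}{(1-\lambda)^{3C_A/\beta_0-1}}\le1-\rho+\rho\,(1-\lambda)^{\kappa/\rho},\qquad
\kappa=\frac{9-4\zeta_2}{N_c\,\beta_0}.
\label{eq:bounds}
\end{equation}
This implies the inequality in Eq.~(\ref{eq:intro}). For $N_c=N_f=3$ one has $\beta_0=3C_A$, so that
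\begin{equation}
(1-\lambda)^{0.0896}\le\Phi_2(\lambda)\le0.410+0.590\,(1-\lambda)^{0.152}\le1 .
\label{eq:nf3}
\end{equation}
The growth of the coupling from $Q^2$ down to the jet scale $Q^2/n$ is slightly more than compensated by the anomalous dimension of the helicity-$3/2$ amplitude.

\subsection{Comparison with fixed-order calculations}

No two- or three-loop coefficient was used above, so the known ones test the result.

For $F_L$, Eqs.~(\ref{eq:Phi}) and (\ref{eq:mom}) give
\begin{equation}
\ln\Phi_1=b_1\,a_sL+\left[\frac{\beta_0b_1}2-8C_-^2\,(1-3\zeta_2+\zeta_3+\zeta_2^2)\right](a_sL)^2+\dots,
\end{equation}
with $b_1=\beta_0-4C_F+4(1-\zeta_2)\,C_-$. Adding the $NLL$ function of $F_2$ reproduces Eqs.~(21) and (22) of Ref.~\cite{MVFL}, which were extracted from the full two- and three-loop calculations. The non-planar term that prevented an all-order formula there is twice the variance of $K_1$.

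For $g_1$, we multiply Eq.~(\ref{eq:main}) by
\[
C_n\simeq\exp\left[C_Fa_s(2\tilde L^2+3\tilde L)+\tfrac23\,C_F\beta_0\,a_s^2\tilde L^3\right],\qquad\tilde L=L+\gamma_E .
\]
For the two highest logarithms the inversion to $x$ space amounts to $1/n^2\to1-x$ and $\tilde L\to1-L_x$, where $L_x=\ln(1-x)$. We find
\begin{multline}
\frac{C(x)-\delta C(x)}{1-x}=2C_Fa_s+a_s^2\left[4C_F^2L_x^2-b_2L_x+\dots\right]\\
+a_s^3\left[4C_F^3L_x^4-\left(2C_Fb_2+\tfrac43C_F^2\beta_0\right)L_x^3+\dots\right]+\dots,
\end{multline}
\begin{align}
b_2&=2C_F\left(7C_F+\beta_0-2\langle K_2\rangle\right)\nonumber\\
&=(50-16\zeta_2)\,C_F^2-(24-8\zeta_2)\,C_FC_A+2C_F\beta_0 .
\end{align}
This agrees, for every color factor, with the $x\to1$ limit of the difference between the coefficient functions of $F_1$ and $F_3$ in Eqs.~(3.12)--(3.14) of Ref.~\cite{MVker}. The moment $\langle K_2^2\rangle$ first enters the three-loop $L_x^2$ term. That term is not listed there, and we have not compared it.

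\subsection{Consequences for the twist analysis}

Table 1 evaluates the above formulas for the moments analyzed in Ref.~\cite{SORT}, at the lower end of the $Q^2$ range used there.

\begin{table}[htb]
{\small {\bf Table 1.} Leading-twist corrections for $N_f=3$ and $\alpha_s=0.5$, corresponding to $Q^2\simeq1~(GeV/c)^2$. The third column is the one-loop term of the polarized coefficient function, and the fourth is what survives of it in the ratio [Eq.~(\ref{eq:NLO})]. The last column gives the bounds (\ref{eq:nf3}).}
\begin{center}
\begin{tabular}{||c||c|c|c|c||}
\hline\hline
$n$ & $\lambda_n$ & $\delta C_n-1$ & $\Delta_n$ at $NLO$ & $\Phi_2(\lambda_n)$\\ \hline\hline
3 & 0.39 & $7\%$ & $0.88\%$ & $0.956-0.957$\\ \hline
5 & 0.58 & $31\%$ & $0.35\%$ & $0.926-0.928$\\ \hline
7 & 0.70 & $51\%$ & $0.19\%$ & $0.899-0.902$\\ \hline
9 & 0.79 & $67\%$ & $0.12\%$ & $0.871-0.877$\\ \hline\hline
\end{tabular}
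\end{center}
\end{table}

Equations (\ref{eq:R}), (\ref{eq:main}) and (\ref{eq:FL}) have the following implications:
\begin{itemize}
\item The $Q^2$ dependence of $R_n/(1-\Delta_n)$ measures that of $(1+\delta h_n)/(1+h_n)$, and this quantity is constant if the relative higher twists do not depend on spin. The soft-gluon exponential drops out of it, together with the choice of logarithmic order and of a prescription for its Landau singularity. The factor that changed the twist-4 strengths of Ref.~\cite{SORT} by up to four times has no effect on this test.

\item The remaining perturbative correction is below one percent at $NLO$ and decreases with $n$. For $N_f\ge3$ its leading logarithms can only reduce it. Their sum stays bounded as $\lambda_n\to1$, where the $NLL$ exponent used in Ref.~\cite{SORT} diverges.

\item The cancellation requires $F_1$ and equal $n$. In Ref.~\cite{SORT} the $n$-th moment of $g_1$ was compared with the $(n+1)$-th moment of $F_2$. Even at equal $n$, using $F_2$ leaves the term (\ref{eq:FL}), which at one loop is $2n$ times larger than $\Delta_n$. If only $F_2$ is available, Eq.~(\ref{eq:FL}) supplies the resummation of that term.
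\end{itemize}

Equation (\ref{eq:main}) is a large-$n$ result, and the bounds do not cover its lower logarithms or its $n^{-3}$ terms. For the lowest moments one should use the exact coefficients \cite{three} through $a_s^3$ and Eq.~(\ref{eq:main}) beyond. For a proton target the gluon and pure-singlet terms must be estimated separately, since they need not be smaller than $\Delta_n$. They cancel in the proton-neutron difference.

\section{Conclusions}

The analysis of Ref.~\cite{SORT} resummed the soft-gluon terms that $g_1$ shares with the unpolarized structure functions and kept the others at one loop. We have resummed the terms in which they differ: the helicity-$3/2$ term of order $1/n^2$ and the longitudinal term of order $1/n$. Both are given by Eq.~(\ref{eq:Phi}), to all orders and with full color dependence, under the premises of Section 2. The result reproduces the two- and three-loop coefficients with which it was compared, and it supplies the $NLL$ function of $F_L$ left open in Ref.~\cite{MVFL}.

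Positivity of the evolution kernel confines the spin-dependent resummation factor to a narrow band, which lies below one for $N_f\ge3$. At this accuracy, soft gluons cannot imitate a spin dependence of the higher twists in the non-singlet ratio of the moments of $g_1$ and $F_1$. Whether spin-dependent correlations are in fact the larger ones remains a question for the data. It can be addressed through the $Q^2$ dependence of this ratio, using polarized and longitudinal-transverse separated measurements at large $x$ on both the proton and the neutron.

\begin{thebibliography}{99}

\bibitem{Mel} W. Melnitchouk: arXiv:2609.19620.

\bibitem{SORT} S. Simula, M. Osipenko, G. Ricco and M. Taiuti: Phys. Rev. {\bf D65} (2002) 034017, hep-ph/0107036.

\bibitem{SGR} G. Sterman: Nucl. Phys. {\bf B281} (1987) 310. S. Catani and L. Trentadue: Nucl. Phys. {\bf B327} (1989) 323.

\bibitem{Osi} M. Osipenko et al.: Phys. Rev. {\bf D71} (2005) 054007.

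\bibitem{three} J.A.M. Vermaseren, A. Vogt and S. Moch: Nucl. Phys. {\bf B724} (2005) 3. S. Moch, J.A.M. Vermaseren and A. Vogt: Nucl. Phys. {\bf B813} (2009) 220. J. Bl\"umlein, P. Marquard, C. Schneider and K. Sch\"onwald: JHEP {\bf 11} (2022) 156.

\bibitem{four} T. Gehrmann, A. von Manteuffel, V. Sotnikov and T.-Z. Yang: arXiv:2604.09534.

\bibitem{N4LL} G. Das, S. Moch and A. Vogt: JHEP {\bf 03} (2020) 116. S. Moch and A. Vogt: arXiv:2605.03889.

\bibitem{ARV} D.P. Anderle, F. Ringer and W. Vogelsang: Phys. Rev. {\bf D87} (2013) 094021, arXiv:1304.1373.

\bibitem{MVker} S. Moch and A. Vogt: JHEP {\bf 11} (2009) 099, arXiv:0909.2124.

\bibitem{GMR} J.S. Grewal, A.V. Manohar and J. Roy: arXiv:2507.07175.

\bibitem{MVFL} S. Moch and A. Vogt: JHEP {\bf 04} (2009) 081, arXiv:0902.2342.

\bibitem{Almasy} A. Vogt: Phys. Lett. {\bf B691} (2010) 77. A.A. Almasy, G. Soar and A. Vogt: JHEP {\bf 03} (2011) 030. A.A. Almasy, N.A. Lo Presti and A. Vogt: arXiv:1511.08612.

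\bibitem{ASS} R. Akhoury, M.G. Sotiropoulos and G. Sterman: Phys. Rev. Lett. {\bf 81} (1998) 3819.

\bibitem{BSS} M. Beneke, M. Schnubel and R. Szafron: arXiv:2608.25502.

\bibitem{Nacht} O. Nachtmann: Nucl. Phys. {\bf B63} (1973) 237. S. Wandzura: Nucl. Phys. {\bf B122} (1977) 412. S. Matsuda and T. Uematsu: Nucl. Phys. {\bf B168} (1980) 181.

\bibitem{CFP} G. Curci, W. Furmanski and R. Petronzio: Nucl. Phys. {\bf B175} (1980) 27.

\bibitem{IR} S. Catani: Phys. Lett. {\bf B427} (1998) 161. D.A. Kosower: Nucl. Phys. {\bf B552} (1999) 319. G. Sterman and M.E. Tejeda-Yeomans: Phys. Lett. {\bf B552} (2003) 48.

\bibitem{BS} M. Beneke and V.A. Smirnov: Nucl. Phys. {\bf B522} (1998) 321. S. Forte and G. Ridolfi: Nucl. Phys. {\bf B650} (2003) 229.

\bibitem{refact} M. Beneke, M. Garny, S. Jaskiewicz, R. Szafron, L. Vernazza and J. Wang: JHEP {\bf 10} (2020) 196.

\bibitem{BGSW} M. Beneke, M. Garny, R. Szafron and J. Wang: arXiv:1712.04416; arXiv:1808.04742.

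\bibitem{Feige} I. Feige, D.W. Kolodrubetz, I. Moult and I.W. Stewart: arXiv:1703.03411.

\bibitem{Larin} S.A. Larin: Phys. Lett. {\bf B303} (1993) 113.

\bibitem{Hill} R.J. Hill, T. Becher, S.J. Lee and M. Neubert: JHEP {\bf 07} (2004) 081.

\bibitem{CHW} S. Caron-Huot and M. Wilhelm: JHEP {\bf 12} (2016) 010. B.I. Zwiebel: J. Phys. {\bf A45} (2012) 115401.

\bibitem{MP} M.L. Mangano and S.J. Parke: Phys. Rep. {\bf 200} (1991) 301.

\bibitem{ABH} A. Ali, V.M. Braun and G. Hiller: Phys. Lett. {\bf B266} (1991) 117.

\end{thebibliography}

\end{document}
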